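\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

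\begin{document}
\title[Quantum groups of maximal rank]{The classification of quantum groups of maximal rank with free or Drinfeld--Jimbo projective version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact matrix quantum groups of size $N\geq 3$ which contain the diagonal torus. We find all those whose projective version is the one of a free unitary quantum group $U_F^+$ or of a Drinfeld--Jimbo quantum group $U_q(N)$. Neither easiness, nor invariance under permutations, nor the Kac property is assumed. There are two families. The first is indexed by a subsemigroup of the natural numbers together with a matrix of phases for each gap of the semigroup. The second is indexed by a cyclic group together with finitely many phases. For $U_N^+$ and $U_N$, every member of the list is a cocycle twist of an easy quantum group. Among the twists there are continuous families of primitive quantum groups which contain all monomial unitary matrices and are not easy. We close with the problems that our classification leaves open.
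\end{abstract}

\maketitle

\section*{Introduction}

A compact matrix quantum group is given by a unitary matrix $u$ with noncommuting entries. By Woronowicz's duality theorem \cite{Wor}, it can be recovered from the intertwiners between tensor products of $u$ and of its contragredient. Such a tensor product is a word in two colors. The quantum group is called easy if all its intertwiner spaces are spanned by partitions \cite{BS,TW2}. Tarrago and Weber \cite{TW} began the classification of the resulting categories of two-colored partitions. They asked in particular for the categories lying between those of the free unitary quantum group $U_N^+$ and of the unitary group $U_N$. The answer is due to Mang and Weber \cite{MW1,MW2}. There is one series indexed by cyclic groups, which includes the earlier examples of \cite{BDV,BB}, and one series indexed by the subsemigroups of $\N_0$, which includes the quantum group $U_N^\times$ of \cite{BDD}.

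Partitions are a means to an end, namely to understand the quantum subgroups of $U_N^+$. It is therefore natural to ask what this list looks like when easiness is not assumed. The quantum groups of Mang and Weber share two properties which make no reference to partitions. They are of \emph{maximal rank}, meaning that they contain the diagonal torus $\T^N$. Moreover, their \emph{projective version}, which records the intertwiners between words of alternating colors, is the one of $U_N^+$ or of $U_N$.

We classify all quantum groups with these two properties. We also allow the projective version to be the one of any $U_F^+$ or any $U_q(N)$. The complete list is Theorem \ref{ThmMain}. The semigroups and the cyclic groups reappear in this generality, and they are joined by continuous parameters. For instance, for each $\zeta\in\T$ the list contains a quantum group whose coordinates $p=u_{ab}^*u_{cd}$ and $p'=u_{ef}u_{gh}^*$ satisfy
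\[
pp'=\zeta^{\langle e_c-e_a,\,e_e-e_g\rangle-\langle e_d-e_b,\,e_f-e_h\rangle}\,p'p .
\]
It contains the group $K_N=\T^N\rtimes S_N$, it has the same projective version as $U_N^+$, and it is easy only for $\zeta=1$. Non-easy quantum groups containing $S_N$ have been found before, by twisting with signs \cite{Ban15}, from discrete groups \cite{RW}, and from subrepresentations \cite{GW}. To our knowledge, ours are the first continuous families containing $K_N$ which are \emph{primitive}, in the sense that they leave no nontrivial proper $*$-subalgebra of $M_N(\C)$ invariant. As a further consequence we obtain all primitive quantum groups between $\T^N$ and $U_N^\times$. We do not determine which other projective versions can occur; see Section \ref{SectConcl}.

Let us describe the method. Every position in a two-colored word has a level in $\Z$, and every level carries a copy of the projective version. Such a copy has no proper tensor subcategories. In Section \ref{SectWords} we show that a product of objects taken from such categories is irreducible unless two of the categories commute or coincide in a way that shortens the product. This is related to a problem of Bisch and Haagerup on compositions of subfactors, studied in \cite{Liu,IMP}. In Section \ref{SectCases} we use the torus to prove that a commutation between two levels is always a flip multiplied by phases, and that a coincidence is always given by a Hecke operator. Sections \ref{SectAper} and \ref{SectPer} treat the cases without and with coincidences. The results are collected in Section \ref{SectMain} and specialized to quantum groups containing $K_N$ in Section \ref{SectHom}.

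The examples are built by two known constructions: graph products of quantum groups \cite{CF}, and twisting by a cocycle induced from a group dual, as in \cite{LS}. We do not use the classification of Mang and Weber.

\section{Quantum groups of maximal rank}\label{SectBasics}

For general facts on compact quantum groups and their representation categories we refer to \cite{NT}. Throughout, $N\geq3$, $V=\C^N$ and $\N=\{1,2,\ldots\}$.

\subsection{Intertwiner spaces and projective versions}

By a \emph{quantum group} we mean a compact matrix quantum group $G$ with a unitary fundamental representation $u$ on $V$. We put $u^\circ=u$ and write $u^\bullet$ for the contragredient representation on $V^*$. A word $w$ in the colors $\circ,\bullet$ defines a tensor product $u^w$, whose space of fixed vectors is $\Fix_G(w)$. We often omit the sign $\otimes$ between representations.

We say that $G$ has \emph{maximal rank} if it contains the diagonal torus $\T^N$. Then all intertwiners preserve weights. We write $e_1,\ldots,e_N$ both for the basis of $V$ and for its weights. The weights $e_a-e_b$ with $a\neq b$ are the \emph{roots}.

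Two quantum groups have the same \emph{projective version}, in symbols $PG=PG'$, if their spaces $\Hom(u^w,u^{w'})$ agree whenever $w$ and $w'$ are alternating words starting with the same color. The empty word is allowed. This datum is the standard invariant of $u$ studied in \cite{Ban99}. It includes the duality maps. Hence two quantum groups with $PG=PG'$ are equal as soon as they have the same fixed vectors. They generate a quantum group $G\vee G'$, whose intertwiner spaces are the intersections of those of $G$ and $G'$.

\subsection{The two base cases}

From now on, $H$ denotes either a free unitary quantum group $U_F^+$ with $F$ diagonal \cite{VDW}, or the quantum group $U_q(N)$ with $q>0$. Its fundamental representation is $v$. The following facts are standard. In the free case they follow from the Temperley--Lieb fusion rules. In the other case they follow from the fact that $U_q(N)$ has the weights and fusion rules of $U_N$.
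\begin{itemize}
\item[(H1)] The tensor categories generated by $vv^\bullet$ and by $v^\bullet v$ have no nontrivial proper tensor subcategories. Their simple objects have unbounded dimensions and are determined by their weights. The only one-dimensional summand of an alternating word is the trivial representation.
\item[(H2)] We have $v^\bullet v=1\oplus\fg$ with $\fg$ irreducible, and likewise for $vv^\bullet$. The space $\Hom(\fg\fg,\fg)$ has dimension $1$ for $U_F^+$ and dimension $2$ for $U_q(N)$.
\item[(H3)] For $U_q(N)$ we have $vv^\bullet\cong v^\bullet v$. The algebra $\End(vv)$ is spanned by $1$ and a self-adjoint Hecke operator $\sigma$. For $a\neq b$, the coefficient of $e_b\otimes e_a$ in $\sigma(e_a\otimes e_b)$ is $1$.
\end{itemize}

\subsection{Partial liberations}

A \emph{semigroup} is a subset $D\subset\N$, possibly empty, which is closed under addition. Take a copy of the Hopf $*$-algebra of $H$ for each $k\in\Z$, with fundamental representation $v_k$. Form the graph product \cite{CF} in which the copies $k<l$ commute exactly when $l-k\notin D$. Adjoin a group-like unitary $z$ with $zv_kz^*=v_{k+1}$. We let $H_D$ be the quantum group generated by $u=v_1z$.

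For $H=U_q(N)$ and $m\in\N$, we define $H_{[m]}$ in the same way from $m$ commuting copies, with $v_{k+m}=v_k$.

In both cases $u^{\otimes n}=v_1\cdots v_nz^n$. More generally, read a word as a walk on $\Z$ which starts at $0$, goes up at $\circ$ and goes down at $\bullet$. A step between $k-1$ and $k$ has \emph{level} $k$, and it contributes a factor $v_k$ or $v_k^\bullet$ to $u^w$. An alternating word has a single level. So $H_D$ and $H_{[m]}$ have the same projective version as $H$. They have maximal rank.

\subsection{Twisting}

A \emph{phase matrix} is an $N\times N$ matrix with entries in $\T$. We also regard it as a bicharacter of $\Z^N$. Two phase matrices are \emph{equivalent} if they differ by a rescaling of rows and columns, that is, if they agree on all pairs of roots. Each class contains exactly one \emph{dephased} matrix, with first row and first column equal to $1$.

A \emph{phase system} is a sequence $Z=(Z_d)_{d\in\Z}$ of phase matrices such that $Z_{-d}=Z_d^*$ and all entries of $Z_0$ are $1$. Consider unitaries $t_{k,a}$ and $y$ subject to
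\begin{equation}\label{EqT}
t_{k,a}t_{l,b}=Z_{l-k}(a,b)\,t_{l,b}t_{k,a},\qquad yt_{k,a}y^*=t_{k+1,a}.
\end{equation}
They generate a twisted group algebra of $\Gamma=(\bigoplus_\Z\Z^N)\rtimes\Z$. If $Z_{d+m}=Z_d$ for all $d$ and $\chi\in\T^N$, we may also impose $t_{k+m,a}=\chi_at_{k,a}$. This gives a twisted group algebra of $\Gamma=(\Z^N)^m\rtimes\Z$.

Restricting each $v_k$ to its torus maps the Hopf algebras of the previous subsection onto $\C[\Gamma]$. We may therefore twist them by these $2$-cocycles. We denote the quantum groups generated by $u$ after twisting by
\[
H_D^Z\qquad\text{and}\qquad H_{[m]}^{Z,\chi}.
\]
Twisting does not change the representation category, and its effect on intertwiners is explicit. To a basis vector of a tensor product of the $v_k$, $v_k^\bullet$ and $z^{\pm1}$, associate the corresponding product of the $t_{k,a}$, $t_{k,a}^*$ and $y^{\pm1}$. If an intertwiner has a nonzero coefficient from a vector with product $g$ to a vector with product $g'$, then $g'g^*$ is a scalar, and the coefficient is multiplied by it. In particular, the twists have maximal rank and the projective version of $H$.

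\section{Reduced words}\label{SectWords}

This section contains the categorical part of the proof. Let $\fC$ be a semisimple linear $2$-category with simple units and two-sided duals. Assume that it has a positive dimension function $d$ which is additive, multiplicative and invariant under duals. We compose $1$-cells from left to right. Tensor subcategories are full and closed under sums, summands and duals.

\subsection{Components and transport}

\begin{defn}
A \emph{component} at an object $x$ is a tensor subcategory of $\fC(x,x)$ which has no nontrivial proper tensor subcategory and which contains two nontrivial simple objects of different dimensions. Two components $\cA,\cB$ at $x$ \emph{commute} if $\cA\neq\cB$ and $SX\cong XS$ for all $S\in\cA$ and $X\in\cB$. A \emph{letter} is a simple $1$-cell $\rho$ such that $\rho\bar\rho$ generates a component $\cL(\rho)$ and $\bar\rho\rho$ generates a component $\cR(\rho)$.
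\end{defn}

A component has no nontrivial invertible object, so each of its nontrivial simple objects is a letter. Distinct components $\cA,\cB$ at $x$ intersect trivially. Hence the products $SX$ of their simple objects are simple and pairwise non-isomorphic.

Let $W$ be a simple $1$-cell. A component is \emph{initial} for $W$ if one of its nontrivial simple objects occurs in $W\bar W$. It is \emph{final} for $W$ if it is initial for $\bar W$. If $\cA$ is not initial, then $S\mapsto SW$ is fully faithful on $\cA$, by Frobenius reciprocity.

\begin{defn}
We say that $W$ \emph{transports} $\cA$ to $\cA'$ if $\cA$ is not initial, $\cA'$ is not final, and $SW\cong WS'$ for some nontrivial simple $S\in\cA$ and $S'\in\cA'$.
\end{defn}

In this situation, the objects $S\in\cA$ with $SW\in W\cA'$ are closed under sums, summands and products. They are closed under duals, since $\bar SW$ and $W\bar S'$ are simple and admit a nonzero morphism. So they exhaust $\cA$, and symmetrically for $\cA'$. We obtain a tensor equivalence $\alpha:\cA\to\cA'$ which preserves dimensions, and natural isomorphisms $c_S:SW\to W\alpha(S)$ which are multiplicative in $S$.

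\begin{lem}\label{LemCommute}
A letter $\rho$ transports a component $\cA$ if and only if $\cA$ commutes with $\cL(\rho)$. In this case the target $\cA'$ commutes with $\cR(\rho)$. For simple $S\in\cA$, the only $1$-cell $S'$ with $S\rho\cong\rho S'$ is $\alpha(S)$. In particular, $\cA'$ is unique.
\end{lem}
\begin{proof}
Put $\cB=\cL(\rho)$ and suppose that $\rho$ transports $\cA$. Then $\cA\neq\cB$, because $\cB$ is initial. By a half-braiding on $X\in\cB$ we mean natural isomorphisms $SX\to XS$ for $S\in\cA$, multiplicative in $S$. The maps $c_S$ and their mates provide one on $\rho\bar\rho$.

Let $X$ have a half-braiding and let $S\in\cA$ be simple. The largest summand of $SX$ lying in $\cA$ is $S\otimes\Hom(1,X)$, and the same holds for $XS$. So the half-braiding induces an invertible operator $U_S$ on $\Hom(1,X)$. We have $U_{S''}=U_SU_{S'}$ whenever $S''\subset SS'$. The objects with $U_S=1$ span a tensor subcategory containing every $S\bar S$, hence all $U_S$ are $1$. Thus every morphism $1\to X$ is compatible with the half-braiding. By duality, so is every morphism between two objects with half-braidings. Half-braidings are therefore unique and pass to summands. It follows that every object of $\cB$ has one, so $\cA$ and $\cB$ commute.

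Conversely, let $\cA$ and $\cB$ commute. A nontrivial simple object of $\cB$ is a letter which transports $\cA$, so we have the half-braidings above. They make $S\rho\bar\rho$ a bimodule over the algebra $\rho\bar\rho$. Such bimodules are of the form $\rho S'\bar\rho$, and we obtain a tensor functor $S\mapsto S'$ with $S\rho\cong\rho S'$. For simple $S$, the $1$-cells $S\rho$ are simple and pairwise non-isomorphic. So the image of the functor is a component which is not final for $\rho$, and $\rho$ transports $\cA$ to it.

Since $\bar\rho$ transports $\cA'$ to $\cA$, the component $\cA'$ commutes with $\cR(\rho)$. Finally let $\rho S'\cong\rho\alpha(S)$. Then $S'$ is simple and occurs in $X\alpha(S)$ for some simple $X\subset\bar\rho\rho$. This product is simple and $d(S')=d(\alpha(S))$, so $X=1$.
\end{proof}

\subsection{Irreducibility of reduced words}

A composable sequence of letters \emph{carries} $\cA$ to $\cA'$ if its letters transport $\cA$, one after the other, to $\cA'$. The empty sequence carries $\cA$ to itself.

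\begin{defn}
A word $\rho_1\cdots\rho_k$ of letters is \emph{reduced} if there are no $i<j$ such that $\rho_{i+1},\ldots,\rho_{j-1}$ carries $\cR(\rho_i)$ to $\cL(\rho_j)$.
\end{defn}

\begin{prop}\label{PropReduced}
Let $W=\rho_1\cdots\rho_k$ be reduced.
\begin{itemize}
\item[(a)] $W$ is simple.
\item[(b)] A component is initial for $W$ if and only if, for some $j$, the sequence $\rho_1,\ldots,\rho_{j-1}$ carries it to $\cL(\rho_j)$.
\item[(c)] If $W$ transports $\cA$ to $\cA'$, then $\rho_1,\ldots,\rho_k$ carries $\cA$ to $\cA'$.
\end{itemize}
\end{prop}
\begin{proof}
The dual of a reduced word is reduced, so each statement has a mirror image, which we use freely. For the ``if'' part of (b), choose a nontrivial simple $S'\subset\rho_j\bar\rho_j$ and let $S$ be the object carried to it. Then $W\subset SW$.

We prove (c) by induction on $k$. It is clear for $k\leq1$. Let $k\geq2$ and assume (c) for all lengths less than $k$.

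\emph{Step 1.} We show (b) for lengths at most $k$ and (a) for lengths at most $k+1$, by induction on the length.

Let $\rho U$ be reduced, with (a) and (b) known for $U$. Then $\cR(\rho)$ is not initial for $U$. Hence $\End(\rho U)\cong\Hom(\bar\rho\rho,U\bar U)$ is one-dimensional, which is (a) for $\rho U$.

Now let $U\tau$ be reduced, again with (a) and (b) known for $U$. Then $\cL(\tau)$ is not final for $U$. Since $\Hom(SU\tau,U\tau)\cong\Hom(SU,U\tau\bar\tau)$, we get the following.
\begin{itemize}
\item[($*$)] If a component is initial for $U\tau$ but not for $U$, then $U$ transports it to $\cL(\tau)$.
\end{itemize}
If $U$ has length less than $k$, then (c) for $U$ yields (b) for $U\tau$. This completes Step 1. Note that ($*$) holds for $U$ of length up to $k$.

Now let $W$ have length $k$ and transport $\cA$ to $\cA'$. Put $\cB=\cL(\rho_1)$. It is initial for $W$, so $\cB\neq\cA$. Let $S\in\cA$ be any nontrivial simple object, and write $SW\cong WS'$.

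\emph{Step 2.} Suppose that $\cA$ and $\cB$ commute. Then $\rho_1$ transports $\cA$ to a component $\cA_1$, and $S\rho_1\cong\rho_1S_1$. Put $W_1=\rho_2\cdots\rho_k$. Since $\cA$ is not initial and $\cA'$ is not final for $W$, the same is true of $\cA_1$ and $\cA'$ for $W_1$. From $\rho_1S_1W_1\cong\rho_1W_1S'$ we obtain a simple $X\subset\bar\rho_1\rho_1$ with
\[
\Hom(XS_1W_1,W_1S')\neq0 .
\]
Assume $X\neq1$. Then $XS_1\rho_2\cdots\rho_k$ is reduced: the letter $S_1$ transports $\cR(\rho_1)$ to itself, $W$ is reduced, and $\cA_1$ is not initial for $W_1$. This word has length $k+1$, so it is simple and hence isomorphic to $W_1S'$. But $d(S_1)=d(S')$ and $d(X)>1$, a contradiction. Thus $X=1$, and $W_1$ transports $\cA_1$ to $\cA'$. The induction hypothesis gives (c) for $W$.

\emph{Step 3.} Suppose that $\cA$ and $\cB$ do not commute. We derive a contradiction. The word $S\rho_1\cdots\rho_k$ is reduced. It is isomorphic to $WS'$, so $\cB$ is initial for it. By (b), $\cB$ is not initial for $U=S\rho_1\cdots\rho_{k-1}$. By ($*$), $U$ transports $\cB$ to $\cB'=\cL(\rho_k)$. Choose nontrivial simple $X\in\cB$ and $X'\in\cB'$ with $XU\cong UX'$.

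The components $\cB'$ and $\cR(\rho_{k-1})$ are distinct, as $W$ is reduced. They do not commute either. Otherwise the mirror image of Step 2 would apply to $U$, and $S$ would transport $\cB$. It follows that both words
\[
\bar S\,X\,S\,\rho_1\cdots\rho_{k-2}\qquad\text{and}\qquad \rho_1\cdots\rho_{k-1}\,X'\,\bar\rho_{k-1}
\]
are reduced. They have length $k+1$, so they are simple. By Frobenius reciprocity there is a nonzero morphism between them, so they have the same dimension. As $d(X)=d(X')$, this means $d(S)=d(\rho_{k-1})$. But $S$ was an arbitrary nontrivial simple object of $\cA$, which contradicts the definition of a component.
\end{proof}

The condition on dimensions in the definition of a component is needed. Two Fibonacci categories can satisfy longer relations, see \cite{Liu}.

\section{Dividing the quantum groups into cases}\label{SectCases}

In this section and the next two, $G$ is a quantum group of maximal rank with $PG=PH$.

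\subsection{The parameters $D$ and $Z$}

Put $I_k=\{j\in\Z\mid j\leq k\}$. A \emph{cut} is a set $I$ with $I_k\subset I\subset I_l$ for some $k\leq l$. Given such $k$ and $l$, let $E=V^{\otimes(l-k)}$, with the factors labeled by the levels $k+1,\ldots,l$. The quantum group $G$ acts on the algebra $B(E)=E\otimes E^*$.

Fix a phase system $Z$. We exchange two neighbouring factors of levels $i,j$ by the \emph{crossing}
\[
e_c\otimes e_a\longmapsto\overline{Z_{j-i}(c,a)}\;e_a\otimes e_c .
\]
These are the scalars which appear when a product of the $t_{i,a}$ is reordered by \eqref{EqT}. So every reordering of the levels defines a unitary, independently of how it is written in terms of crossings. Reorder so that the levels in $I$ come first, in increasing order, and call the tensor product of these factors $V_I$. We let $B_I\subset B(E)$ be the algebra corresponding to $B(V_I)\otimes1$.

For a single level $j$, moving $j$ to the front gives an algebra $M_j\cong B(V)$ with matrix units
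\begin{equation}\label{EqUnits}
x^{j}_{ab}=\Lambda^{j-k-1}_{ab}\otimes\cdots\otimes\Lambda^{1}_{ab}\otimes e_{ab}\otimes1,\qquad
\Lambda^d_{ab}=\diag_c\big(Z_d(c,a)\overline{Z_d(c,b)}\big).
\end{equation}
Multiplication $M_{k+1}\otimes\cdots\otimes M_l\to B(E)$ is bijective, and $B_I$ is the product of the $M_j$ with $j\in I$. Hence $B_{I\cap J}=B_I\cap B_J$, and $B_{I\cup J}$ is generated by $B_I$ and $B_J$.

We call a cut $I$ \emph{invariant} if $B_I$ is $G$-invariant. Enlarging the range of levels replaces $B_I$ by $B(V)\otimes B_I$ or by $B_I\otimes1$, so this notion does not depend on $k$ and $l$.

A semigroup $D$ defines a partial order on $\Z$, with $i\prec j$ if $j-i\in D$. By an \emph{ideal} we mean a cut which is closed downwards for this order.

\begin{lem}\label{LemLattice}
For every phase system $Z$, the invariant cuts are the ideals of a semigroup $D(Z)$.
\end{lem}
\begin{proof}
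The invariant cuts include all $I_k$. They are closed under translations, finite unions and finite intersections. For $i\neq j$, write $i\prec j$ if every invariant cut containing $j$ contains $i$. This relation is transitive and translation invariant, and it implies $i<j$. So it comes from a semigroup, and invariant cuts are ideals.

Conversely, let $I_k\subset I\subset I_l$ be an ideal. For $j\in I\setminus I_k$ and $i\in I_l\setminus I$, there is an invariant cut which contains $j$ but not $i$. Intersect these cuts over $i$ and with $I_l$. Then take the union over $j$ and with $I_k$. The result is $I$.
\end{proof}

If $I$ is an ideal of $D$, then $B_I$ depends only on the classes of the $Z_d$ with $d\in\N\setminus D$. Indeed, only incomparable levels are crossed in its definition, and equivalent matrices give proportional $\Lambda^d_{ab}$.

\begin{defn}
The pair $(D,Z)$ is \emph{admissible} for $G$ if all ideals of $D$ are invariant. It is \emph{saturated} if moreover $D(Z')=D$ for every phase system $Z'$ with $Z'_d=Z_d$ for all $d\in\N\setminus D$.
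\end{defn}

The pair $(\N,Z)$ is always admissible. Whether a given cut is an ideal depends on finitely many elements of $\N$. Hence Zorn's lemma, applied to the admissible data $(D,(Z_d)_{d\in\N\setminus D})$, provides a saturated pair.

\subsection{Paths}\label{SubsectPaths}

Let $(D,Z)$ be admissible. We define a $2$-category $\fC(G)$. Its objects are the ideals. Its $1$-cells from $I$ to $J$ are the finite-dimensional $G$-equivariant $B_I$-$B_J$-bimodules. Any argument below involves finitely many ideals, and enlarging the range of levels is an equivariant Morita equivalence. The $B_I$ are full matrix $C^*$-algebras with a $G$-action, so $\fC(G)$ is semisimple and has duals and simple units.

Every bimodule has the form $V_I\otimes X\otimes V_J^*$. We identify $2$-cells with linear maps between the spaces $X$, and we use the dimension function $\dim X$. The torus acts on $X$, and $2$-cells preserve weights.

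We call $j$ a \emph{boundary level} of $I$ if the symmetric difference $I\mathbin{\triangle}\{j\}$ is an ideal. This means that $I$ contains all $i\prec j$ and no $i\succ j$. The two ideals then form an \emph{edge} of level $j$. If $j\notin I$, the algebra $B_{I\cup\{j\}}$ is a $1$-cell from $I$ to $I\cup\{j\}$ with space $V$. We call it the \emph{upward step} $s_j$. Its dual $\bar s_j$, with space $V^*$, is the \emph{downward step}. A \emph{path} is a product of steps.

A word $w$ defines a path through the ideals $I_k$. The $2$-cells between such paths are exactly the intertwiners of $G$. Every upward path from $I_k$ to $I_l$ is the bimodule $B_{I_l}$, so it is isomorphic to the path of $u^{\otimes(l-k)}$.

\begin{lem}\label{LemPaths}
\begin{itemize}
\item[(a)] Two consecutive steps of distinct incomparable levels $i,j$ can be exchanged. On vectors of weights $\lambda,\mu$ the isomorphism is $x\otimes x'\mapsto\overline{Z_{j-i}(\lambda,\mu)}\,x'\otimes x$.
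\item[(b)] The $2$-cells between paths within one edge are the intertwiners of $H$ between the corresponding alternating words.
\end{itemize}
\end{lem}
\begin{proof}
(a) For two upward steps from $I$, both products are the bimodule $B_{I\cup\{i,j\}}$. The two identifications of its space with $V\otimes V$ differ by the crossing. The other cases follow by taking mates and inverses, using the unit $1\to s_j\bar s_j$ and the multiplication $\bar s_js_j\to1$.

(b) For the edge $\{I_{j-1},I_j\}$ this is the assumption $PG=PH$. Any two edges of level $j$ are joined by adding and removing levels incomparable with $j$. Let $f$ be a weight preserving map between paths in one edge of level $j$. By (a), crossing these paths with a step of an incomparable level turns $f\otimes1$ into $1\otimes f$. So $f$ is a $2$-cell on one edge if and only if it is a $2$-cell on the parallel edge.
\end{proof}

For a boundary level $j$ of $I$, let $\cA_{I,j}$ be generated by the path from $I$ to $I\mathbin{\triangle}\{j\}$ and back. It is a component by (H1). Every nontrivial simple summand of a path in an edge of level $j$ is a letter, and we say that it has level $j$.

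Let $i\neq j$ be incomparable boundary levels of $I$, and let $\rho$ be a letter of level $i$ from $I$ to $J$. By Lemma \ref{LemPaths}, we have $S\rho\cong\rho S'$ for corresponding objects $S\in\cA_{I,j}$ and $S'\in\cA_{J,j}$. In particular, $\cA_{I,i}$ and $\cA_{I,j}$ coincide or commute. If they commute, $\rho$ transports $\cA_{I,j}$ to $\cA_{J,j}$, by Lemma \ref{LemCommute}.

\subsection{Commuting components}

The next proposition is the source of the phases.

\begin{prop}\label{PropPhases}
Let $(D,Z)$ be saturated. If $i\prec j$ are boundary levels of an ideal $J$, then $\cA_{J,i}$ and $\cA_{J,j}$ do not commute.
\end{prop}
\begin{proof}
We have $i\in J$ and $j\notin J$. Put $I=J\setminus\{i\}$ and consider the path $s_is_j$ from $I$. The algebra $s_is_j\bar s_j\bar s_i$ has the space $B(V\otimes V)$, which is the commutant of $B_I$ in $B_{J\cup\{j\}}$. Assume that the two components commute.

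\emph{Step 1: a second subalgebra.} By Lemma \ref{LemCommute}, $s_i$ transports some component to $\cA_{J,j}$. Let $C$ be the algebra in it which corresponds to $s_j\bar s_j$. The isomorphism $Cs_i\bar s_i\cong s_is_j\bar s_j\bar s_i$ embeds $C$ as a unital subalgebra of $B(V\otimes V)$. The algebra $B_I\otimes C$ is $G$-invariant, and multiplication
\begin{equation}\label{EqMult}
C\otimes\big(B(V)\otimes1\big)\longrightarrow B(V\otimes V)
\end{equation}
is bijective.

The $1$-cell $Cs_i\bar s_i$ is a sum of four non-isomorphic simple $1$-cells, of dimensions $1$, $N^2-1$, $N^2-1$ and $(N^2-1)^2$. So $C$ and $B(V)\otimes1$ are its only subobjects of dimension $N^2$, and therefore $C^*=C$.

Let $Q$ be the positive diagonal matrix of trace $1$ which defines the $H$-invariant state on $B(V)$. By Lemma \ref{LemPaths}(b), $\varphi=\Tr((Q\otimes Q)\,\cdot\,)$ is a $2$-cell. It vanishes on the three nontrivial summands. Hence
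\begin{equation}\label{EqIndep}
\varphi\big(x(x'\otimes1)\big)=\varphi(x)\,\varphi(x'\otimes1)\qquad\text{for } x\in C,\ x'\in B(V).
\end{equation}

\emph{Step 2: $C$ is a full matrix algebra.} By \eqref{EqMult}, $C$ has the weights of $B(V)$: each root once, and zero $N$ times. The torus acts on each simple summand of $C$ by conjugation with a representation. The differences of distinct weights of this representation are roots. So its set of weights is a translate of $\pm\{e_a\mid a\in P\}$ for some set $P\subset\{1,\ldots,N\}$.

Every pair of indices lies in one of the sets $P$, and counting zero weights gives $\sum|P|\leq N$. If no $P$ were the whole index set, each index would lie in at least two of them. Hence there is a single summand, and $C\cong M_N(\C)$.

We can thus write $V\otimes V=X\otimes X'$ as representations of the torus, with $C=B(X)\otimes1$. We may assume that the character of $X$ is $\sum x_a$ or $\sum x_a^{-1}$. The second does not divide $(\sum x_a)^2$, as one sees at the point $(1,\ldots,1,-\frac1{N-1})$. So both $X$ and $X'$ have the weights of $V$.

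\emph{Step 3: the matrix units.} Let $p_a\in C$ be the projection given by the weight $e_a$ of $X$. For each $b$, its range contains one line of weight $e_a+e_b$. On this weight space $Q\otimes Q$ is the scalar $Q_aQ_b$, so $\varphi(p_a)=Q_a$. Let $b\neq a$, and let $\xi$ be a unit vector in that line. By \eqref{EqIndep},
\[
Q_aQ_b\,|\langle\xi,e_b\otimes e_a\rangle|^2=\varphi\big(p_a(e_{bb}\otimes1)\big)=Q_aQ_b .
\]
Hence $p_a=1\otimes e_{aa}$.

A partial isometry of $C$ from $p_1$ to $p_a$ has weight $e_a-e_1$. So it equals $\diag_c(Y(c,a))\otimes e_{a1}$ for a phase matrix $Y$.

Put $d=j-i\in D$. Replace $Z_d$ by $Y$ and $Z_{-d}$ by $Y^*$. This affects neither the ideals of $D$ nor their steps. For the new system we have $B_{I\cup\{j\}}=B_I\otimes C$. So $I\cup\{j\}$ is an invariant cut which is not an ideal. This contradicts saturation.
\end{proof}

\subsection{Coinciding components}

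In this subsection, $(D,Z)$ is any admissible pair.

\begin{lem}\label{LemPersist}
If $\cA_{I,i}=\cA_{I,j}$ for one ideal $I$ with boundary levels $i\neq j$, then this holds for all such ideals.
\end{lem}
\begin{proof}
Two such ideals differ only in levels $k$ which are neither strictly above nor strictly below $i$ or $j$. Passing through their intersection, we may assume that they are joined by one step $s$ of such a level $k$.

If $\cL(s)$ differs from the common component, then $s$ transports it, and the target is unique. Otherwise $\bar sSs\in\cR(s)$ for all $S$ in the common component. Then both components at the new ideal are contained in $\cR(s)$, so they equal $\cR(s)$.
\end{proof}

For $\chi\in\T^N$, viewed as a diagonal matrix, put $\sigma^\chi=(1\otimes\chi)\sigma(1\otimes\chi)^{-1}$.

\begin{lem}\label{LemHecke}
Let $s_is_j$ be an upward path with $\cR(s_i)=\cL(s_j)$. Then $H=U_q(N)$, and $\End(s_is_j)$ is spanned by $1$ and $\sigma^\chi$ for some $\chi\in\T^N$.
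\end{lem}
\begin{proof}
The algebra $A=s_j\bar s_j$ lies in $\cR(s_i)$, which is a subcategory of $\Rep H$ by Lemma \ref{LemPaths}(b). So $A$ is the algebra $B(V)$ with an action of $H$ in which $\T^N$ acts by conjugation. By (H1) and (H2), $A\cong1\oplus\fg$.

The product of $A$ defines a nonzero map $\nu\in\Hom(\fg\fg,\fg)$. Since $e_{23}e_{12}=0$, it vanishes on the tensor product of the weight spaces $e_2-e_3$ and $e_1-e_2$, in this order. The product of the algebra $v^\bullet v$ does not vanish there, because it maps $(e_3^*\otimes e_2)\otimes(e_2^*\otimes e_1)$ to a nonzero multiple of $e_3^*\otimes e_1$. Hence $\Hom(\fg\fg,\fg)$ has dimension $2$ and $H=U_q(N)$. Moreover, the vanishing determines $\nu$ up to a scalar.

The same reasoning applies to $vv^\bullet$. After rescaling on $\fg$, we get a unital isomorphism of representations $vv^\bullet\to A$ which identifies the two maps $\nu$. Let $\beta$ be the difference between the scalar parts of the two products on $\fg$. Associativity gives $\beta(x,x')x''=\beta(x',x'')x$ for all $x,x',x''\in\fg$, so $\beta=0$. Our isomorphism is thus a weight preserving automorphism of $B(V)$, that is, conjugation by an invertible diagonal matrix $\chi$.

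Now $\End(s_is_j)$ is the space of $H$-fixed vectors in $v\otimes A\otimes v^\bullet$. So it is spanned by $1$ and $\sigma^\chi$. It is a commutative $*$-algebra and $\sigma^\chi$ has real spectrum, so $\sigma^\chi$ is self-adjoint. By (H3), all $|\chi_a|$ are equal, and we may rescale $\chi$.
\end{proof}

\subsection{The two cases}

Fix a saturated pair $(D,Z)$. We are in the \emph{aperiodic case} if at every ideal distinct boundary levels have distinct components. Otherwise we are in the \emph{periodic case}. In either case we compare $G$ with the example $G_1$ from Section \ref{SectBasics} that has the same parameters. We show that $G$ and $G_1$ have no more fixed vectors than $G\vee G_1$. Only words with equally many white and black points matter, since the torus excludes fixed vectors for all others.

\section{The aperiodic case}\label{SectAper}

\subsection{Decomposing a word}

Consider products of letters of given levels, as in Section \ref{SubsectPaths}. We call such a product \emph{tight} if between any two letters of the same level $j$ there is a letter whose level is strictly above or strictly below $j$.

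If a product is not tight, Lemma \ref{LemPaths}(a) allows us to make two letters of the same level adjacent. Their product is a sum of letters and units, by Lemma \ref{LemPaths}(b) and (H1). Repeating this, we write the path of a word $w$ as a direct sum of tight products. Fix one such decomposition, and let $n(w)$ be the number of empty products in it.

The procedure uses only $D$ and the fusion rules of $H$. It therefore gives the same list for every quantum group of maximal rank with projective version $PH$ for which $(D,Z)$ is admissible. Each of them satisfies $\dim\Fix(w)\geq n(w)$.

\subsection{Classification in the aperiodic case}

\begin{thm}\label{ThmAper}
In the aperiodic case, $G=H_D^Z$.
\end{thm}
\begin{proof}
We first show that tight products are reduced in $\fC(G)$. By Proposition \ref{PropPhases} and aperiodicity, the components of two boundary levels commute exactly when the levels are distinct and incomparable. So a component of level $j$ is transported only by letters of such levels, and always to the component of level $j$. By aperiodicity it can equal $\cL(\rho)$ only if $\rho$ has level $j$. Tightness excludes this.

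By Proposition \ref{PropReduced}(a), nonempty tight products are simple. They have dimension greater than $1$. Hence $\dim\Fix_G(w)=n(w)$.

Now let $G_1=H_D^Z$. In the twisted graph product, the crossing of two incomparable levels is an intertwiner $v_iv_j\to v_jv_i$. So $(D,Z)$ is admissible for $G_1$. The decomposition above can also be carried out in the graph product itself. There, tight products are reduced words in the sense of graph products, and these are irreducible \cite{CF}. Hence $\dim\Fix_{G_1}(w)=n(w)$.

Finally, $(D,Z)$ is admissible for $G\vee G_1$. So $\Fix_G(w)\cap\Fix_{G_1}(w)$ has dimension at least $n(w)$, and the two spaces are equal.
\end{proof}

\section{The periodic case}\label{SectPer}

\subsection{Determining the parameters}

\begin{prop}\label{PropPeriod}
In the periodic case, $H=U_q(N)$ and there are $m\in\N$ and $\chi\in\T^N$ with the following properties.
\begin{itemize}
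\item[(a)] The representation $u^{\otimes m}$ is irreducible, and $1,\ldots,m-1\notin D$.
\item[(b)] We have $\cA_{I_0,1-m}=\cA_{I_0,1}$. The upward path $s_{1-m}s_1$ through $I_0$ has the endomorphism $\sigma^\chi$.
\item[(c)] The matrices $Z_d$ and $Z_{d-m}$ are equivalent for $0<d<m$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{LemPersist}, two components coincide in the middle of some upward path $s_is_j$. By Lemma \ref{LemHecke}, $H=U_q(N)$ and this path is reducible. It extends to an upward path between two ideals $I_k$ and $I_l$, so some power of $u$ is reducible.

By Proposition \ref{PropReduced}(a), there is a least $m\geq1$ such that the path $s_1\cdots s_{m+1}$ from $I_0$ is not reduced. Then $u^{\otimes m}$ is irreducible. By minimality and translation invariance, $s_2,\ldots,s_m$ carries $\cR(s_1)=\cA_{I_1,1}$ to $\cL(s_{m+1})$.

We follow this component. Suppose that it has arrived at $I_{k-1}$ as $\cA_{I_{k-1},1}$, where $2\leq k\leq m$. Since $s_k$ transports it, it commutes with $\cA_{I_{k-1},k}$. By Proposition \ref{PropPhases}, $k-1\notin D$. So it is transported to $\cA_{I_k,1}$. This proves (a) and gives $\cA_{I_m,1}=\cA_{I_m,m+1}$. Translating by $-m$ and applying Lemma \ref{LemHecke} yields (b).

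For (c), note that $1-d$ is a boundary level of $I_0$ which is incomparable with $1-m$ and with $1$. At $I_0$, put
\[
A=\bar s_{1-m}s_{1-m},\qquad A'=s_1\bar s_1,\qquad X=\bar s_{1-d}s_{1-d}.
\]
By (b) and (H1), $A\cong A'$. Compare the crossings $XA\to AX$ and $XA'\to A'X$ by means of this isomorphism. We find that multiplication by $\theta(\lambda,\mu)=Z_d(\lambda,\mu)\overline{Z_{d-m}(\lambda,\mu)}$ on the vectors of weights $\lambda,\mu$ is an endomorphism of $XA$.

Its partial quantum trace over $A$ is an endomorphism of $X$. On the weight $\lambda$ it acts by $\sum_\mu\kappa_\mu\theta(\lambda,\mu)$. Here $\mu$ runs over zero and the roots, and all $\kappa_\mu$ are positive. Both simple summands of $X$ contain the weight zero, so this endomorphism is the scalar $\sum_\mu\kappa_\mu$. Hence $\theta=1$ on all pairs of roots.
\end{proof}

\subsection{Classification in the periodic case}

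By (c), we may choose the representatives of the phase matrices such that $Z_d=Z_{d-m}$ for $0<d<m$. The dephased ones will do. Let $\chi$ be given by (b) for this choice.

We now use only the ideals of the semigroup $D_m=\{m,m+1,\ldots\}$, which contains $D$. They do not involve the $Z_d$ with $d\geq m$. So we may redefine these matrices to make $Z$ periodic with period $m$, and $(D_m,Z)$ is admissible for $G$.

\begin{thm}\label{ThmPer}
In the periodic case, $G=H_{[m]}^{Z,\chi}$.
\end{thm}
\begin{proof}
Let $G_1=H_{[m]}^{Z,\chi}$. As in the proof of Theorem \ref{ThmAper}, the pair $(D_m,Z)$ is admissible for $G_1$. Its representation $u^{\otimes m}=v_1\cdots v_mz^m$ is irreducible. Before twisting, $\sigma$ is an endomorphism of $v_{1-m}v_1$. Twisting multiplies its coefficient from $e_a\otimes e_b$ to $e_b\otimes e_a$ by
\[
t_{1-m,b}\,t_{1,a}\,(t_{1-m,a}\,t_{1,b})^*=\chi_a\overline{\chi_b}.
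\]
So $\sigma^\chi$ is an endomorphism of $s_{1-m}s_1$ for $G_1$, and hence for $G'=G\vee G_1$.

We work in $\fC(G')$ and write $\cA_k=\cA_{I_0,k}\subset\Rep G'$ for $1-m\leq k\leq m$. Since $s_{1-m}s_1$ is reducible, $\cA_{1-m}$ and $\cA_1$ share a nontrivial simple object. So they are equal. By translation and Lemma \ref{LemPersist}, $\cA_{k-m}=\cA_k$ for $1\leq k\leq m$.

Let $\cN$ be the tensor category generated by $\cA_1,\ldots,\cA_m$. It contains $uu^\bullet\in\cA_1$ and $u^\bullet u\in\cA_0=\cA_m$. We have $u\cA_mu^\bullet\subset\cA_1$ and $u^\bullet\cA_1u\subset\cA_m$. For $1\leq k<m$, crossing with $s_1$ gives $S'u\cong uS$ for corresponding $S\in\cA_k$ and $S'\in\cA_{k+1}$. Since $uSS''u^\bullet\subset(uSu^\bullet)(uS''u^\bullet)$ for any $S,S''$, it follows that $u\cN u^\bullet\subset\cN$. In the same way $u^\bullet\cN u\subset\cN$. By induction on the length, $u^w\in\cN$ for every word with equally many white and black points.

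By Lemma \ref{LemPaths}, each simple object of $\cN$ is a summand of a product $S_1\cdots S_m$ with $S_k\in\cA_k$ simple. Restrict such a product to $G$ or to $G_1$. There the components $\cA_1,\ldots,\cA_m$ are distinct. Indeed, if $\cA_i=\cA_j$ with $i\neq j$, then the path $s_is_j$ from $I_0$ is reducible by Lemmas \ref{LemPersist} and \ref{LemHecke}, and so is $u^{\otimes m}$. After omitting the trivial factors, the product is therefore reduced, and hence irreducible. It has a nonzero fixed vector only if all $S_k$ are trivial.

We conclude that $G$, $G_1$ and $G'$ have the same fixed vectors.
\end{proof}

\section{Main result: Summary of the classification}\label{SectMain}

\begin{thm}\label{ThmMain}
Let $N\geq3$, and let $H$ be $U_F^+$ with $F$ diagonal or $U_q(N)$ with $q>0$. The compact matrix quantum groups which contain $\T^N$ and have the projective version of $H$ are the following.
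\begin{itemize}
\item[(i)] The quantum groups $H_D^Z$. Here $D\subset\N$ is a semigroup, and $Z_d$ is an arbitrary dephased phase matrix for each $d\in\N\setminus D$. The matrices $Z_d$ with $d\in D$ play no role.
\item[(ii)] Only for $H=U_q(N)$: the quantum groups $H_{[m]}^{Z,\chi}$. Here $m\in\N$, the matrices $Z_1,\ldots,Z_{m-1}$ are dephased with $Z_{m-d}=Z_d^*$, and $\chi\in\T^N$ with $\chi_1=1$.
\end{itemize}
Different parameters give different quantum groups.
\end{thm}
\begin{proof}
The quantum groups in the list have the required properties by Section \ref{SectBasics}. There are no others, by Theorems \ref{ThmAper} and \ref{ThmPer}. The dimension count in the proof of Theorem \ref{ThmAper}, applied to two of the examples, shows that $H_D^Z$ depends only on the algebras $B_I$ of the ideals of $D$. So it depends only on the classes of the $Z_d$ with $d\in\N\setminus D$. It remains to recover the parameters from the quantum group.

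\emph{The family and the number $m$.} For $H_D^Z$, all powers of $u$ are irreducible. For $H_{[m]}^{Z,\chi}$, the first reducible power is $u^{\otimes(m+1)}$.

\emph{The semigroup $D$.} Let $\Gamma_D$ be the graph product of copies of $\Z^N$ defined by $D$, with generators $g_{k,a}$. Restricting each $v_k$ to its torus grades $B(E)$ by $\Gamma_D$, and the $H_D$-invariant subspaces are graded. The same holds for $H_D^Z$, since twisting does not change which coefficients of an intertwiner vanish.

Let $I$ be a cut which is invariant for some phase system $Z'$. Let $j\in I$ and $j-i\in D$. Expand the element $x^j_{12}\in B_I$ from \eqref{EqUnits} along the diagonal matrix units $e_{c_lc_l}$ at the levels $l<j$. Each term has degree $g\,g_{j,1}g_{j,2}^{-1}g^{-1}$, where $g=\prod_{l<j}g_{l,c_l}$. Projecting onto the free product of the copies $i$ and $j$, we see that the degree determines $c_i$. So $B_I$ contains $x^i_{11}x^j_{12}$, which forces $i\in I$. Thus $D(Z')\supset D$ for all $Z'$, with equality for $Z'=Z$. This determines $D$.

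\emph{The phases.} Use the ideals of $D$ in case (i) and those of $D_m$ in case (ii). For an upward step from $I$, the $B_I$-bimodule $B_{I\cup\{j\}}$ is the sum of the unit and one simple $1$-cell. So it is the $G$-invariant bimodule generated by the diagonal matrices at level $j$. By induction, $G$ determines all $B_I$.

Let $d\in\N$ lie outside the semigroup. Choose an ideal $I$ which contains $j$ but not $j-d$. If two systems $Z,Z'$ give the same $B_I$, then $x^j_{ab}(Z)\,x^j_{ab}(Z')^*$ is a diagonal element of $B_I$. Such an element does not depend on the index at level $j-d$. Hence $\Lambda^d_{ab}(Z)$ and $\Lambda^d_{ab}(Z')$ are proportional for all $a,b$, and $Z_d$ is equivalent to $Z'_d$.

Finally, $\End(s_{1-m}s_1)$ is spanned by $1$ and $\sigma^\chi$, and it determines $\chi$ up to a scalar.
\end{proof}

Recall that $U_N^\times\subset U_N^+$ is defined by the relations $ab^*c=cb^*a$ among the coordinates \cite{BDD}. Its projective version is the one of $U_N$. Inside $U_N^\times$, our assumption on the projective version can be replaced by primitivity.

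\begin{cor}
The primitive quantum groups $\T^N\subset G\subset U_N^\times$ are exactly those listed in Theorem \ref{ThmMain} for $H=U_N$.
\end{cor}
\begin{proof}
The listed quantum groups lie in $U_N^\times$, and they are primitive by (H2).

Conversely, the elements $u_{ab}u_{cd}^*$ generate the function algebra of a closed subgroup $L\subset PU_N$ which contains the maximal torus. The identity component of $L$ is the image of the unitary group of a block diagonal algebra. This algebra is $L$-invariant, so by primitivity it is $B(V)$. Hence $L=PU_N$. By Frobenius reciprocity, the intertwiner spaces between alternating words have the same dimensions as for $U_N$. So $PG=PU_N$.
\end{proof}

\section{The homogeneous case}\label{SectHom}

We return to the setting of \cite{TW}, where the quantum groups contain the symmetric group. For $\zeta\in\T$, let $Z(\zeta)$ be the phase matrix with $\zeta$ on the diagonal and $1$ elsewhere.

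\begin{thm}\label{ThmHom}
Let $N\geq3$, and let $H$ be $U_N^+$ or $U_N$. The quantum groups $K_N\subset G\subset U_N^+$ with $PG=PH$ are the following, and they are pairwise different.
\begin{itemize}
\item[(i)] The quantum groups $H_D^Z$ with $Z_d=Z(\zeta_d)$, for a semigroup $D$ and arbitrary numbers $\zeta_d\in\T$, $d\in\N\setminus D$.
\item[(ii)] Only for $H=U_N$: the quantum groups $H_{[m]}^{Z,1}$ with $Z_d=Z(\zeta_d)$ for $0<d<m$, where $\zeta_{m-d}=\overline{\zeta_d}$.
\end{itemize}
Such a quantum group is easy if and only if all $\zeta_d$ are $1$. In particular, each of them is a cocycle twist of an easy quantum group.
\end{thm}
\begin{proof}
For the listed parameters, the relations \eqref{EqT} are invariant under permutations of the indices. So the twisted intertwiners commute with $S_N$, and these quantum groups contain $K_N$. The bicharacter $Z(\zeta)$ takes the value $\zeta$ on the pair $(e_1-e_2,e_1-e_3)$. Hence different parameters give different quantum groups, by Theorem \ref{ThmMain}.

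Conversely, let $K_N\subset G$. Then $S_N$ preserves the algebras $B_I$. So the classes of the relevant matrices $Z_d$ are $S_N$-invariant. Put $\zeta_d=Z_d(e_1-e_2,e_1-e_3)$. For distinct indices $1,a,b$ we get $Z_d(e_1-e_a,e_1-e_b)=\zeta_d$, and
\[
Z_d(e_1-e_a,e_1-e_a)=Z_d(e_1-e_a,e_1-e_b)\,Z_d(e_a-e_1,e_a-e_b)=\zeta_d^2 .
\]
These are the values of $Z(\zeta_d)$, so the two matrices are equivalent.

We apply Theorems \ref{ThmAper} and \ref{ThmPer} with the representatives $Z(\zeta_d)$. All crossings then commute with $S_N$, and in the periodic case so does $\sigma^\chi$. Hence $\chi_a\overline{\chi_b}$ is the same for all $a\neq b$. Since $N\geq3$, $\chi$ is constant.

Suppose that all $\zeta_d$ are $1$. In case (i), the fixed vectors found in Section \ref{SectAper} are built from flips and from intertwiners of $H$. So they are spanned by pair partitions which are themselves fixed. In case (ii), the same follows from Schur--Weyl duality for each factor of $U_N^m$. Thus $G$ is easy.

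Finally, let $G$ be easy. Its category of partitions does not contain the double singleton, since $\T^N\subset G$. It does not contain the alternating four block, by (H2). By \cite[Lemma 2.1]{TW}, it consists of pair partitions. So $G$ contains $O_N$ and $\T^N$, and hence $U_N$. For $j\in I$, the algebra $B_I$ contains the diagonal matrices at level $j$. Being $U_N$-invariant, it contains all matrices at that level. So the $B_I$ are untwisted, and all $\zeta_d$ are $1$.
\end{proof}

For trivial phases we recover the quantum groups of Mang and Weber. Their subsemigroups of $\N_0$ in \cite{MW2} are our $D\cup\{0\}$ for $H=U_N^+$ and our $D$ for $H=U_N$. Their categories $\mathcal S_m$ in \cite{MW1}, for $m\geq1$, belong to our $H_{[m]}$. Each gap of the semigroup contributes one circle of non-easy deformations.

\section{Concluding remarks}\label{SectConcl}

\subsection{Other projective versions}

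Theorem \ref{ThmMain} takes the projective version as given. We have not proved that a primitive quantum group of maximal rank must have, up to a twist on the torus, the projective version of some $U_F^+$ or some $U_q(N)$. Such a statement would be the quantum analogue of the fact that $U_N$ is the only primitive compact group containing $\T^N$. It is the ingredient missing here for a classification of all primitive quantum groups of maximal rank.

\subsection{Imprimitive quantum groups}

Our method does not reach the hyperoctahedral case of \cite{TW}. There the category generated by $uu^\bullet$ has proper tensor subcategories and may have invertible objects, so Proposition \ref{PropReduced} does not apply to the letter $u$. The results of \cite{RW} show that any classification in this range has to involve discrete groups.

\subsection{Smaller tori}

In Proposition \ref{PropPhases}, the full torus forces a commutation of two levels to be diagonal. With a smaller torus one has to expect more general unitaries on $V\otimes V$, subject to Yang--Baxter equations for triples of commuting levels. It would be interesting to find all solutions for quantum groups which are only assumed to contain $S_N$.

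\end{document}
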